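# Mixing of Metropolis-Adjusted Kinetic Langevin from a Cold Start: Beyond the High Acceptance Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Metropolis-adjusted kinetic Langevin algorithm mixes from a cold start in $\tilde O(\kappa d^{2/3})$ steps on every strongly log-concave target with Lipschitz gradient and condition number $\kappa$. Earlier cold start bounds for adjusted kinetic Langevin chains scale as $d^{3/4}$ and require a Lipschitz Hessian. We also prove that no choice of step size and friction lowers the exponent of $d$ or of $\kappa$. The upper bound rests on a criterion that tolerates many rejections per mixing time, and on an estimate of the rejection rate by the entropy dissipation of the chain.

## 1. Introduction

The Metropolis-adjusted kinetic Langevin algorithm (MAKLA) samples a density proportional to $e^{-U}$ on $\mathbb R^d$ without bias. It alternates partial velocity refreshments with single Verlet steps, and reverses the velocity whenever a step is rejected. These reversals interrupt the directed motion that the method is designed to produce. This raises a basic question: *how many steps does MAKLA need from a cold start, when its step size $h$ and friction $\gamma$ are chosen as well as possible?*

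Suppose $U$ is $K$-strongly convex with $L$-Lipschitz gradient and $L_H$-Lipschitz Hessian, and let $\kappa=L/K$. Bou-Rabee and Oberdörster [1] proved the cold start bound
$$\tilde O\big(\kappa^{3/2}\max\{L_H^{1/2}(d/K)^{3/4},\,(\kappa d)^{1/2}\}\log^2(1/\varepsilon)\big).\tag{1}$$
They work in the *high acceptance regime*, where a whole mixing time is likely to pass without a rejection. They argue that $d^{3/4}$ is optimal in that regime, and they leave more frequent rejections open.

Two recent papers change the algorithm, replacing the Metropolis test by Neal's persistent uniform [5]. For that chain, Bou-Rabee [2] obtains $\tilde O(\sqrt{\kappa d}+L_H^{1/2}(d/K)^{3/4})$ from a Gaussian start at the mode. Oberdörster [3] obtains $d^{1/4}$ from warm starts and from typical points, if the Hessian is Lipschitz in Frobenius norm. From a Gaussian start at the mode, his bound again scales as $d^{3/4}$. Both papers need a Lipschitz Hessian and both use rejection-free epochs.

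Here we keep the algorithm of [1] and leave the high acceptance regime. The velocity is forgotten after $1/(\gamma h)$ steps, whereas mixing takes $\gamma/(Kh)$ steps. Theorem 1 shows that it essentially suffices for rejections to be rare on the shorter scale. Far from equilibrium, rejections can be frequent even on that scale. We show that this only happens while the chain is dissipating entropy quickly, so it cannot last long.

The resulting bounds are listed below, up to logarithms. A cold start here means an arbitrary point of energy $O(d)$, and the lower bounds hold for every choice of $(\gamma,h)$.

| Smoothness, start | Upper bound (Theorem 2) | Lower bounds (Theorems 3, 4) |
|---|---|---|
| Lipschitz gradient, cold | $\kappa d^{2/3}$ | $d^{2/3}$ and $\kappa d^{1/2}$ |
| Lipschitz gradient, warm | $\kappa d^{1/2}$ | $\kappa d^{1/2}$ |
| Lipschitz Hessian, cold | $\min\{\kappa d^{2/3},\ \kappa^{3/4}d^{1/2}+L_H^{1/2}(d/K)^{3/4}\}$ | $d^{5/8}$ and $\kappa^{3/4}d^{1/4}$ |

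### Complementary Literature

The optimal transport corrector used in §4.1 is due to Lu [4]. It was adapted to an unadjusted splitting scheme in [2], which is also the source of the free transport inequality (8). What §4.1 adds is a way to apply the corrector to the adjusted chain, with no Hessian bound. The iteration of epochs follows [1]. Using the first accepted move as a warm start goes back to [6], and cosine perturbations were used for lower bounds on MALA in [7, 8].

MALA needs of order $\kappa d^{1/2}$ steps from a warm start [9] and $\kappa d$ steps from an exponentially warm one [8], up to logarithms. So MAKLA is provably faster than MALA from a cold start. Our results concern this particular Markov chain. Samplers with an unadjusted warm-up, or of a different design, need fewer gradient queries [10, 11, 12, 13].

## 2. Main Result

### 2.1 Setting

We assume A.1 throughout, and A.2 only where stated.

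**Assumption A.1.** $U\in C^2(\mathbb R^d)$, $U(0)=\min U=0$, and $KI\preceq\nabla^2U\preceq LI$ with $K>0$.

**Assumption A.2.** $\|\nabla^2U(x)-\nabla^2U(y)\|_{\rm op}\le L_H|x-y|$ for all $x,y$.

Let $H(x,v)=U(x)+|v|^2/2$ and $\mu\propto e^{-H}$, with position marginal $\mu_x$. The Verlet step is
$$\theta_h(x,v)=(y+\tfrac h2v',\,v'),\qquad y=x+\tfrac h2v,\qquad v'=v-h\nabla U(y).$$
Put $\Delta H=H\circ\theta_h-H$, $\alpha=e^{-\Delta H^+}$ and $\mathcal S(x,v)=(x,-v)$. The kernel $\tilde\Theta$ moves $z$ to $\theta_h(z)$ with probability $\alpha(z)$, and to $\mathcal Sz$ otherwise. The kernel $\Xi$ replaces $v$ by $e^{-\gamma h/2}v+(1-e^{-\gamma h})^{1/2}G$ with $G$ standard Gaussian. Both preserve $\mu$. MAKLA is the kernel $\pi=\Xi\tilde\Theta\Xi$, and
$$\tau_{\rm mix}(\varepsilon,\nu)=\inf\{n:\|\nu\pi^n-\mu\|_{\rm TV}\le\varepsilon\}.$$

We follow the states $Z_j=(X_j,V_j)\sim\nu\pi^j\Xi$ just before each Metropolis step, and $Z_j'=(X_{j+1},V_j')$ just after it. Thus
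$$V_{j+1}=\eta V_j'+\sigma\zeta_{j+1},\qquad \eta=e^{-\gamma h},\qquad\sigma^2=1-\eta^2,$$
with independent standard Gaussians $\zeta_j$. Write $Y_j=X_j+\frac h2V_j$ and $g_j=\nabla U(Y_j)$. Let $p_j$ be the probability that step $j$ is rejected.

The symbols $\lesssim,\asymp,O,c,C$ refer to absolute constants. We use a parameter $\bar d\ge d$ and the logarithmic factor
$$\mathfrak l=\log\big(e+\bar d/(Kh^2)\big).$$
Convexity gives $H(z/2)\le H(z)/2$, hence $\mu(e^{H/2})\le4^d$. So if $\nu\le e^{\bar d}\mu$ and $Lh^2\le1$, then
$$\mathbb Ee^{H(Z_j)/2}\le e^{C\bar d},\qquad |V_j|^2+|V_j'|^2+|g_j|^2/L\lesssim H(Z_j).\tag2$$

Let $\mathsf S$ denote differential or Shannon entropy. For $V$ in $\mathbb R^n$, define
$$\mathcal D(V|X)=\mathbb E\,{\rm KL}\big({\rm Law}(V|X)\,\big|\,\mathcal N(0,I)\big)=\tfrac12\mathbb E|V|^2+\tfrac n2\log2\pi-\mathsf S(V|X).$$
This quantity obeys the chain rule and increases under further conditioning. Conditioning on a discrete variable $\omega$ adds at most $\mathsf S(\omega)$. Talagrand's inequality, applied conditionally, gives a decomposition
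$$V=G+\beta,\qquad G\sim\mathcal N(0,I)\text{ independent of }X,\qquad\mathbb E|\beta|^2\le2\mathcal D(V|X).\tag3$$

Finally, set
$$k_j=\mathcal D(V_j|X_j)+\mathcal D(V_j'|X_{j+1}),\qquad\Delta_j=\mathcal D(V'_{j-1}|X_j)-\mathcal D(V_j|X_j).$$
Here $\Delta_j$ is the relative entropy with respect to $\mu$ that is lost in the $j$-th refreshment. The Gaussian log-Sobolev inequality gives $\mathcal D(V_j|X_j)\le\eta^2\mathcal D(V_{j-1}'|X_j)$. Hence, if $\nu\le e^\Lambda\mu$ and $\gamma h\le1$,
$$\sum_{j\ge1}\Delta_j\le\Lambda,\qquad\sum_{j\ge1}k_j\le\frac{3\Lambda}{\gamma h}.\tag4$$

### 2.2 Mixing Beyond the High Acceptance Regime

Let $c_0$ be a small and $C_0$ a large absolute constant, both fixed in the proof below. Put $N=\lceil C_0\mathfrak l^3\gamma/(Kh)\rceil$.

**Assumption A.R.** Let $1\le\bar\Lambda\le\bar d$.

(i) $\sqrt K\le\gamma\le1/h$ and $Lh^2\bar d\le c_0/\mathfrak l$.

(ii) For every $\Lambda\in[1,\bar\Lambda]$ and every initial law $\nu\le e^\Lambda\mu$,
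$$\frac1N\sum_{j\le2N}p_j\le c_0\,\mathfrak l^{-2}\,h\min\big(\gamma,\sqrt{K\Lambda}\big).$$

For comparison, the high acceptance regime asks for $p_j\lesssim hK/\gamma$.

**Theorem 1.** *Suppose A.R holds, $\varepsilon\le1/2$ and $\nu\le\varepsilon e^{\bar\Lambda}\mu$. Then*
$$\tau_{\rm mix}(\varepsilon,\nu)\lesssim\mathfrak l^4\,\frac{\gamma}{Kh}\log\frac1\varepsilon .$$

*Proof.* First take any $\nu\le e^\Lambda\mu$ with $1\le\Lambda\le\bar\Lambda$, and let $n=\lceil1/(\gamma h)\rceil$. For $a\ge1$, let $\delta$ be the probability of a rejection among the steps $a,\dots,a+n-1$, and let
$$\bar k=k_a+k_{a+n}+\frac1n\sum_{j=a}^{a+n-1}k_j.$$
Lemma 5 below shows that, if $\delta\le1/2$,
$${\rm KL}(Z_{a+n}|\mu)\lesssim\bar k+Lh^2\bar d+\delta\Big(\Lambda+\log\frac2\delta\Big)+\gamma\sqrt{\frac{\mathfrak l\Lambda}K}\Big(\sqrt{\bar k}+\delta\sqrt{\log\frac2\delta}\Big).\tag5$$
Average over $a\in\{1,\dots,N\}$. By (4), A.R(ii) and Markov's inequality, some $a$ satisfies both
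$$\bar k\lesssim\frac{K\Lambda}{C_0\mathfrak l^3\gamma^2},\qquad\delta\lesssim\frac{c_0}{\mathfrak l^2}\min\Big(1,\frac{\sqrt{K\Lambda}}\gamma\Big).$$
Since $\log(\gamma/\sqrt K)\le\mathfrak l$, inequality (5) and data processing give
$${\rm KL}(\nu\pi^{2N+1}|\mu)\le\varepsilon_0\Lambda,\qquad\varepsilon_0\lesssim(C_0^{-1/2}+c_0^{1/2})/\mathfrak l.$$

Next we lower the level $\Lambda$. Let $f$ be the density of $\nu\pi^{2N+1}$ with respect to $\mu$, and let $\Lambda'=\max(1,\Lambda/2)$. We have $f\log f-f+1\ge\Lambda'(f-e^{\Lambda'})^+$. Therefore $\nu\pi^{2N+1}$ is within $2\varepsilon_0$ in total variation of a law bounded by $e^{\Lambda'}\mu$.

After $O(\log\bar d+1)=O(\mathfrak l)$ such rounds the level is $1$. We then run one more round and apply Pinsker's inequality. For suitable $c_0,C_0$ the total error is at most $1/4$. So there is an epoch length $\mathfrak E\lesssim\mathfrak lN$ such that
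$$\|\nu\pi^{\mathfrak E}-\mu\|_{\rm TV}\le1/4\quad\text{for all }\nu\le e^{\bar\Lambda}\mu.$$

Now let $\nu\le\varepsilon e^{\bar\Lambda}\mu$, and suppose $t=\|\nu\pi^i-\mu\|_{\rm TV}>\varepsilon$. Then $\nu\pi^i-\mu=t(\nu_+-\nu_-)$ for two probability measures $\nu_\pm\le e^{\bar\Lambda}\mu$. A further epoch therefore halves $t$, and the claim follows. ∎

## 3. Application to Cold and Warm Starts

### 3.1 Mixing Guarantees for MAKLA

**Theorem 2.** *Let $\varepsilon\le1/2$. In (a) and (b), let $\nu$ be any initial law and suppose*
$$\bar d\ge C\big(d\,\mathfrak l+\log\nu(e^{H/8})+\log(1/\varepsilon)\big).\tag6$$
*The bound of Theorem 1 holds in each of the following cases.*

*(a) $\gamma=\sqrt K\,\bar d^{1/6}$ and $h\le c\,\mathfrak l^{-2}\sqrt K/(L\sqrt{\bar d})$. At the largest such $h$,*
$$\tau_{\rm mix}(\varepsilon,\nu)\lesssim\mathfrak l^6\,\kappa\,\bar d^{2/3}\log(1/\varepsilon).$$

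*(b) A.2 holds, $\gamma=\sqrt K$ and $h^2(L_H\bar d^{3/2}+L^{3/2}\bar d)\le c\,\mathfrak l^{-2}\sqrt K$. At the largest such $h$,*
$$\tau_{\rm mix}(\varepsilon,\nu)\lesssim\mathfrak l^5\big(\kappa^{3/4}\bar d^{1/2}+L_H^{1/2}(\bar d/K)^{3/4}\big)\log(1/\varepsilon).$$

*(c) $\nu\le M\mu$, $\bar\Lambda=\log(eM/\varepsilon)$, $\bar d=d+\bar\Lambda$, $\gamma=\sqrt K$ and $h\le c\,\mathfrak l^{-2}\sqrt K/(L\sqrt{\bar d\bar\Lambda})$. At the largest such $h$,*
$$\tau_{\rm mix}(\varepsilon,\nu)\lesssim\mathfrak l^6\,\kappa\sqrt{\bar d\bar\Lambda}\,\log(1/\varepsilon).$$

Since $\mathfrak l$ is logarithmic in $\bar d$ and $1/h$, condition (6) can be met with $\bar d=\tilde O(d+\log\nu(e^{H/8})+\log(1/\varepsilon))$. For a point start $z$ this is $\tilde O(d+H(z)+\log(1/\varepsilon))$.

The next two results allow arbitrary tuning. They are proved in §5.

**Theorem 3.** *There is a constant $L_0$ such that the following holds for all large $d$ and all $\gamma,h>0$. There are a potential satisfying A.1 with $K=1$, $L=L_0$, and a point $z$ with $H(z)\le L_0d$, such that*
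$$\tau_{\rm mix}(1/4,\delta_z)\ge d^{2/3}/(\log d)^C.$$
*If A.2 is also required, with $L_H=L_0$, the same holds with $d^{5/8}$ in place of $d^{2/3}$.*

**Theorem 4.** *Let $d\ge3$, $\gamma,h>0$ and $\nu=\mu(\,\cdot\,|x_1>0)$.*

*(a) For $U=\frac K2x_1^2+\frac L2\sum_{i\ge2}x_i^2$, we have $\nu\le 2\mu$ and $\tau_{\rm mix}(1/4,\nu)\gtrsim\kappa^{3/4}d^{1/4}/\log(\kappa d)$.*

*(b) If $\kappa\ge2$ and $d\ge C\log\kappa$, some $U$ satisfying A.1 has $\nu\le2\mu$ and $\tau_{\rm mix}(1/4,\nu)\gtrsim\kappa d^{1/2}/\log(\kappa d)$.*

By convexity of total variation, Theorem 4 also yields point starts of energy $O(d)$ with the same lower bounds at accuracy $1/5$.

**Remark 1 (Dimension Dependence).** Under A.1, the optimal cold start exponent of $d$ is exactly $2/3$, and the optimal warm start exponent is $1/2$. Under A.1 and A.2, we only locate the cold start exponent in $[5/8,2/3]$.

**Remark 2 (Condition Number Dependence).** For starts of energy $O(d)$, part (b) improves the two terms of (1) by factors $\kappa^{3/2}$ and $\kappa^{5/4}$. For the energy $O(\kappa d)$ allowed in [1], it improves both by $\kappa^{3/4}$.

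The power $\kappa^{3/4}$ is optimal already for Gaussians, so the $\sqrt\kappa$ of [2, 3] is out of reach for MAKLA. The same power was observed numerically in [2] for the OBABO splitting with the standard test. Without A.2, linear growth in $\kappa$ is optimal. We do not determine the joint dependence on $(\kappa,d)$ from a cold start, which lies between $\kappa d^{1/2}+d^{2/3}$ and $\kappa d^{2/3}$.

*Proof of Theorem 2.* In cases (a) and (b), Lemma 10 shows that after $O(\log(1/\varepsilon))$ steps the law of the chain is within $\varepsilon/2$ of a law bounded by $\frac\varepsilon2e^{\bar d}\mu$. So it suffices to verify A.R with $\bar\Lambda=\bar d$. In case (c) we verify it with the given $\bar\Lambda$. Condition (i) is immediate in all three cases, so we check (ii).

- In (a), write $h=\vartheta\sqrt K/(L\sqrt{\bar d})$, so that $\vartheta\le c\,\mathfrak l^{-2}$. Lemma 7 gives $p_j\lesssim\vartheta h\sqrt{K\Lambda}$. Lemma 8 gives $N^{-1}\sum_{j\le2N}p_j\lesssim\vartheta h\gamma$.
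- In (b), Lemma 7 gives $p_j\lesssim h^3(L_H\bar d^{3/2}+L^{3/2}\bar d)\le c\,\mathfrak l^{-2}h\sqrt K$.
- In (c), Lemma 7 gives $p_j\lesssim Lh^2\sqrt{\bar d\bar\Lambda}\le c\,\mathfrak l^{-2}h\sqrt K$.

For small $c$, Theorem 1 applies. ∎

## 4. Key Ingredients of the Proofs of Theorems 1 and 2

### 4.1 Entropy Decay over One Friction Time

**Lemma 5.** *Suppose A.R(i) holds, $\nu\le e^\Lambda\mu$ with $1\le\Lambda\le\bar d$, and $\delta\le1/2$. Then (5) holds.*

The proof uses the following form of the arguments of [4] and [2] for a single straight flight.

**Lemma 6.** *Let $(X,W)$ have finite second moment and finite entropy, and put $X_t=X+tW$. Let $T_t$ be the Brenier map from ${\rm Law}(X_t)$ to $\mu_x$. Put $C(t)=\mathbb E[W\cdot(X_t-T_t(X_t))]$ and $k(t)=\mathcal D(W|X_t)$. Then*
$$\frac{C(h)-C(0)}h\le\frac{\mathsf S(X_0)+\mathsf S(X_h)}2-\mathsf S(\mu_x)+3\big(k(0)+k(h)\big).\tag7$$

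*Proof.* Note that $k(t)-\mathsf S(X_t)$ is constant in $t$. We first recall from [2] that
$$k(t)\le k(0)+k(h)\qquad(0\le t\le h).\tag8$$
To prove this, scale to $h=1$ and let $B\sim\mathcal N(0,t(1-t)I)$ be independent. Submodularity of entropy for the triple $(X_0,X_t+B,X_1)$ gives
$$\mathsf S(X,W)+\mathsf S(B)+\mathsf S(X_t)\le\mathsf S(X_0)+\mathsf S(X_1)+\mathsf S(tW+B)+\mathsf S((1-t)W-B).$$
Bound the last two terms by their cross entropies with $\mathcal N(0,tI)$ and $\mathcal N(0,(1-t)I)$. The result is (8).

Let $M(t)=\mathbb E[X_t\cdot T_t(X_t)]$, the maximal correlation of $X_t$ with $\mu_x$. It is convex, with subgradient $M_t'=\mathbb E[W\cdot T_t(X_t)]$. Let $\Upsilon$ be the right side of (7). It suffices to show that $M(t)-\frac12(\mathbb E|W|^2-\Upsilon)t^2$ is convex on $[0,h]$.

If we add a small independent Gaussian to $(X,W)$, then $M$, $\Upsilon$ and $\mathbb E|W|^2$ converge as its variance tends to zero. So we may assume that the density is smooth and positive. Then $T_t=\nabla\varphi_t$ with $\varphi_t\in C^2$, by the regularity theorem for positive, locally Hölder densities on $\mathbb R^d$ [14].

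Fix $t$, and let $\bar w=\mathbb E[W|X_t]$ and $\Sigma={\rm Cov}(W|X_t)$. Fenchel's inequality gives
$$\mathbb E\varphi_{t+s}(X_t+s\bar w)+\mu_x(\varphi^*_{t+s})\ge\mathbb E[(X_t+s\bar w)\cdot T_t(X_t)]=M(t)+sM_t'.$$
Therefore
$$M(t+s)-M(t)-sM'_t\ge\mathbb E\big[\varphi_{t+s}(X_t+sW)-\varphi_{t+s}(X_t+s\bar w)\big].$$
Expand the right side around $X_t+s\bar w$ with integral remainder. The linear term has mean zero. The remainder is nonnegative, so we may insert a compactly supported cutoff in $(X_t,W)$.

By stability of optimal maps [15], the normalized potentials $\varphi_{t+s}$ converge to $\varphi_t$ locally uniformly as $s\to0$. Hence their Hessians converge weakly as measures. On the support of the cutoff, the point at which the Hessian is evaluated is a $C^1$-small perturbation of $X_t$. Changing variables, letting $s\to0$ and then removing the cutoff, we obtain
$$\liminf_{s\to0}\frac{M(t+s)+M(t-s)-2M(t)}{s^2}\ge\mathbb E\,{\rm tr}(\nabla^2\varphi_t\Sigma)\ge d+\mathbb E\log\det\nabla^2\varphi_t+\mathbb E\log\det\Sigma .$$
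The Monge–Ampère equation gives $\mathbb E\log\det\nabla^2\varphi_t=\mathsf S(\mu_x)-\mathsf S(X_t)$. The Gaussian entropy bound gives $\mathbb E\log\det\Sigma\ge2\mathsf S(W|X_t)-d\log(2\pi e)$. So the limit inferior is at least
$$\mathbb E|W|^2-\big(2k(t)+\mathsf S(X_t)-\mathsf S(\mu_x)\big).$$
By (8), this is at least $\mathbb E|W|^2-\Upsilon$. ∎

*Proof of Lemma 5.* Let $\mathcal G$ be the event that the $n$ steps are all accepted, and let $\mathbb Q=\mathbb P(\cdot|\mathcal G)\le2\mathbb P$. Let $T_j$ be the Brenier map from the $\mathbb Q$-law of $X_j$ to $\mu_x$, and let $F_j$ be the relative entropy of that law with respect to $\mu_x$. Put $b_j=X_j-T_j(X_j)$ and $C_j=\mathbb E_{\mathbb Q}[V_j\cdot b_j]$.

*Verlet steps.* On $\mathcal G$ we have $X_{j+1}=X_j+hW_j$, where $W_j=V_j-\frac h2g_j=V_j'+\frac h2g_j$. Conditioning on $1_{\mathcal G}$ gives
$$\mathcal D_{\mathbb Q}(V_j|X_j)+\mathcal D_{\mathbb Q}(V_j'|X_{j+1})\lesssim k_j+\delta\log(2/\delta).$$
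At fixed $X_j$, the map $V_j\mapsto W_j$ has Jacobian $I-\frac{h^2}4\nabla^2U$. So it lowers conditional entropy by at most $CLh^2d$. Moreover,
$$|W_j|^2-|V_j|^2=-hV_j\cdot\nabla U(X_j)+O(Lh^2H(Z_j)).$$
By (2) and (3), the $\mathbb Q$-mean of this is $\lesssim\mathcal D_{\mathbb Q}(V_j|X_j)+Lh^2\bar d$. The same argument applies to $V_j'\mapsto W_j$ at fixed $X_{j+1}$. Hence
$$\mathcal D_{\mathbb Q}(W_j|X_j)+\mathcal D_{\mathbb Q}(W_j|X_{j+1})\lesssim e_j:=k_j+\delta\log(2/\delta)+Lh^2\bar d.$$

For $i\in\{j,j+1\}$, convexity and smoothness of $U$ at $Y_j$ give
$$g_j\cdot b_i\ge U(X_i)-U(T_i(X_i))-\tfrac L2|X_i-Y_j|^2.$$
Combine this with Lemma 6 under $\mathbb Q$, using $F_i=\mathbb E_{\mathbb Q}U(X_i)-\mu_x(U)+\mathsf S(\mu_x)-\mathsf S_{\mathbb Q}(X_i)$. We get
$$\mathbb E_{\mathbb Q}[V_j'\cdot b_{j+1}]-C_j\le-\tfrac h2(F_j+F_{j+1})+Ch\,e_j.$$
Insert $V_{j+1}=\eta V_j'+\sigma\zeta_{j+1}$ and sum over $j=a,\dots,a+n-1$:
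$$\frac h2\sum_jF_j\le C_a-C_{a+n}-(1-\eta)\sum_j\mathbb E_{\mathbb Q}[V_j'\cdot b_{j+1}]+\sigma\sum_j\mathbb E_{\mathbb Q}[\zeta_{j+1}\cdot b_{j+1}]+Ch\sum_je_j.\tag9$$

*Truncation.* Let $q=\mathbb Q(|b_j|>t)$. The optimal plan remains optimal when restricted to this event, and its normalized marginals are at most $2e^\Lambda q^{-1}\mu_x$. Talagrand's inequality for $\mu_x$ and the triangle inequality give $t^2\le\frac8K\log(2e^\Lambda/q)$, that is, $q\le2e^{\Lambda-Kt^2/8}$.

Take $R^2=C\mathfrak l\Lambda/K$. Let $\hat b_j$ be the function of $X_j$ that equals $b_j$ where $b_j$ is defined and $|b_j|\le R$, and equals zero elsewhere. Then $\mathbb E_{\mathbb Q}|b_j-\hat b_j|^2\lesssim e^{-3\mathfrak l}/K$. Replacing $b$ by $\hat b$ in (9) therefore costs $O(e^{-\mathfrak l}/\gamma)$, which is $O(Lh^2\bar d/\gamma)$.

*Removing the conditioning.* Suppose $\Gamma$ is centered and sub-Gaussian with variance proxy $O(R^2)$ under $\mathbb P$. Then
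$$|\mathbb E_{\mathbb Q}\Gamma|\le2|\mathbb E[\Gamma;\mathcal G^c]|\lesssim R\delta\sqrt{\log(2/\delta)}.$$
This applies to the martingale $\sigma\sum_j\zeta_{j+1}\cdot\hat b_{j+1}$, because $n\sigma^2\le4$. It also applies to $G\cdot\hat b_j$, where $V_j=G+\beta$ is the decomposition (3) under $\mathbb P$. Thus
$$|\mathbb E_{\mathbb Q}[V_j\cdot\hat b_j]|\lesssim R\big(\sqrt{k_j}+\delta\sqrt{\log(2/\delta)}\big),$$
and the same bound holds for $V_j'\cdot\hat b_{j+1}$.

Divide (9) by $nh\asymp1/\gamma$. This bounds the average of the $F_j$ by the right side of (5). Finally, by the chain rule and convexity of relative entropy,
$${\rm KL}(Z_{a+n}|\mu)\le{\rm KL}(Z_j|\mu)\le k_j+F_j+\delta(\Lambda+\log(1/\delta)).$$
Averaging over $j$ completes the proof. ∎

### 4.2 Energy Error Estimates

The main part of the energy error is the midpoint rule error
$$\psi(y,v)=U(y+\tfrac h2v)-U(y-\tfrac h2v)-hv\cdot\nabla U(y).$$
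It is odd in $v$, and
$$|\psi|\le Lh^2|v|^2,\qquad|\nabla_v\psi|\le Lh^2|v|,\qquad\|\nabla_v^2\psi\|_{\rm op}\le Lh^2,\qquad|\nabla_y\psi|\le2Lh|v|.$$
With $y=x+\frac h2v$ and $g=\nabla U(y)$, we have the identity
$$\Delta H(x,v)-\psi(y,v)=U(y+\tfrac h2v-\tfrac{h^2}2g)-U(y+\tfrac h2v)+\tfrac{h^2}2|g|^2.\tag{10}$$
If $Lh^2\le1$, its right side is $O(L^{3/2}h^3H(x,v))$.

**Lemma 7.** *Let $Lh^2\bar d\le1$ and $\nu\le e^\Lambda\mu$ with $1\le\Lambda\le\bar d$. Then $p_j\lesssim Lh^2\sqrt{\bar d\Lambda}$. Under A.2, also $p_j\lesssim h^3(L_H\bar d^{3/2}+L^{3/2}\bar d)$.*

*Proof.* By (2) and (10),
$$p_j\le\mathbb E|\Delta H(Z_j)|\le\mathbb E|\psi(Y_j,V_j)|+CL^{3/2}h^3\bar d.\tag{11}$$
Under A.2 we have $|\psi|\le L_Hh^3|v|^3$. This gives the second claim, as in [1].

For the first claim, (2) and (3) give
$$\mathcal D(V_j|Y_j)\le{\rm KL}((Y_j,V_j)|\mu)={\rm KL}(Z_j|\mu)+\mathbb E[U(Y_j)-U(X_j)]\lesssim\Lambda.$$
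Write $V_j=G+\beta$ with $G$ independent of $Y_j$. Oddness and the Gaussian Poincaré inequality give $\mathbb E|\psi(Y_j,G)|\le Lh^2\sqrt d$. Also $|\psi(Y_j,V_j)-\psi(Y_j,G)|\le Lh^2(|G|+|\beta|)|\beta|$. The claim follows by Cauchy–Schwarz. ∎

### 4.3 The Rejection Rate Far from Equilibrium

At $\Lambda=\bar d$, Lemma 7 only gives $p_j\lesssim Lh^2\bar d$. The next lemma gains a factor $\bar d^{1/3}$ on average over time.

**Lemma 8.** *Let $\gamma=\sqrt K\bar d^{1/6}$ and $h=\vartheta\sqrt K/(L\sqrt{\bar d})$ with $\vartheta\le c$, and let $\bar d\ge\mathfrak l$. If $\nu\le e^{\bar d}\mu$ and $N\ge\gamma/(Kh)$, then*
$$\frac1N\sum_{j\le2N}p_j\lesssim Lh^2\bar d^{2/3}=\vartheta\gamma h.$$

The gain comes from a Gaussian component in the position. With such a component, a velocity that is $k$ nats from equilibrium contributes only $Lh^2k$ to the energy error, instead of $Lh^2\sqrt{dk}$.

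**Lemma 9.** *Let $Y=A+s\xi$ with a constant $s\ge h$. Put $k=\mathcal D(V|A)$ and $\ell=\mathcal D(\xi|A,V)$. Then*
$$\mathbb E|\psi(Y,V)|\lesssim Lh^2\big(k+\ell+\sqrt{d(1+\ell)}+hd/s\big).$$

*Proof.* By scaling, assume $L=h=1$. Let $\Phi=\nabla_v\psi$ and
$$\Gamma(y,y')=\mathbb E[\Phi(y,G)\cdot\Phi(y',G)],\qquad G\sim\mathcal N(0,I).$$

*Step 1: $\Gamma$ is a divergence.* Fix $y'$, and put $u=\Phi(y',\cdot)$ and $\bar u=\mathbb Eu(G)$. We have $\Phi=\nabla_y\chi$ for
$$\chi(y,v)=\tfrac12\big(U(y+\tfrac v2)+U(y-\tfrac v2)\big)-U(y).$$
With $U_t(y)=\mathbb EU(y+tG)$, we also have $\mathbb E\Phi(y,G)=\int_0^{1/2}t\,\nabla\Delta U_t(y)\,dt$. Hence $\Gamma(\cdot,y')={\rm div}\,\mathbf A$ in the weak sense, where
$$\mathbf A(y)=\mathbb E\big[\chi(y,G)(u(G)-\bar u)\big]+\int_0^{1/2}t\,\nabla^2U_t(y)\,\bar u\,dt.$$
Here $|u(v)|\le|v|/2$, the map $u$ is $1$-Lipschitz, and $|\nabla_v\chi|\le|v|/4$. Apply the Poincaré inequality to $\chi$ and to each linear functional of $u$. This gives $|\mathbf A|\le\sqrt d$. Since $\Phi$ is $2$-Lipschitz in $y$, the function $\Gamma(\cdot,y')$ is $\sqrt d$-Lipschitz.

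*Step 2: $\Gamma$ is small.* Fix $a\in\mathbb R^d$, and let $f(z)=\pm\Gamma(a+sz,y')-\sqrt d|z|/s$. Then $|\nabla f|\le2s\sqrt d$. For $t\ge0$, Gaussian integration by parts gives
$$\mathbb E\big[\pm\Gamma(a+sG,y')e^{tf(G)}\big]=\pm\tfrac1s\mathbb E\big[\mathbf A\cdot(G-t\nabla f)e^{tf}\big]\le\mathbb E\big[(\sqrt d|G|/s+2td)e^{tf}\big].$$
So $\mathbb E[fe^{tf}]\le2td\,\mathbb Ee^{tf}$, and hence $\mathbb Ee^{tf(G)}\le e^{t^2d}$.

Let $\xi^1,\dots,\xi^n$ be conditionally independent copies of $\xi$ given $(A,V)$, and put $Y^i=A+s\xi^i$. Then $\mathcal D(\xi^1|A,\xi^2)\le\ell$ and $\mathbb E|\xi^1|\le\sqrt d+\sqrt{2\ell}$. The Donsker–Varadhan inequality, optimized in $t$, yields
$$\mathbb E|\Gamma(Y^1,Y^2)|\lesssim\sqrt{d(1+\ell)}+d/s.$$

*Step 3: averaging over the copies.* Let $\epsilon_i\in\{\pm1\}$ be the sign of $\psi(Y^i,V)$, and put $\bar\psi(v)=\frac1n\sum_i\epsilon_i\psi(Y^i,v)$. Then $\mathbb E|\psi(Y,V)|=\mathbb E\bar\psi(V)$.

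Let $\mathcal A=(A,(\xi^i)_i,(\epsilon_i)_i)$. The chain rule gives $\mathcal D(V|\mathcal A)\le k+n\ell+n\log2$. Write $V=G+\beta$ as in (3), with $G$ independent of $\mathcal A$. By oddness, $\mathbb E\bar\psi(G)=0$. Taylor's formula then gives
$$\mathbb E\bar\psi(V)\le2\mathbb E|\beta|^2+\mathbb E|\nabla\bar\psi(G)|^2\lesssim k+n(1+\ell)+\frac dn+\mathbb E|\Gamma(Y^1,Y^2)|.$$
Take $n=\lceil\sqrt{d/(1+\ell)}\,\rceil$. ∎

*Proof of Lemma 8.* Let $m=\lceil(\kappa\bar d/\vartheta)^{1/3}\rceil$. The choice of parameters gives
$$Lh^2\bar d=\vartheta^2/\kappa,\qquad\gamma hm\le2,\qquad\gamma hm^3\asymp\bar d^{2/3},\qquad Lh^2m^2\lesssim\bar d^{-1/3}.$$
Fix $j\ge m$, and relabel the times $j-m,\dots,j$ as $0,\dots,m$. Let $\omega=(a_i)_{i<m}$ be the acceptance indicators, and let $r$ be the number of rejections among them. Lemma 7 gives $p_i\lesssim\vartheta^2/\kappa$. The binary entropy of $p$ is $O(p^{1/3})$, so
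$$\mathsf S(\omega)\lesssim\bar d^{1/3}.$$
Let $\mathcal E=\max_{i\le m}H(Z_i)$. Since $\log m\lesssim\mathfrak l\le\bar d$, (2) gives $\mathbb Ee^{\mathcal E/2}\le e^{C\bar d}$. Therefore
$$\mathbb E[\mathcal EF]\lesssim1+\bar d\,\mathbb EF\quad\text{for every random variable }0\le F\le1.\tag{12}$$

*Step 1: freezing the force.* Put $g=\nabla U(X_0)$ and
$$\hat\zeta_{i+1}=\zeta_{i+1}-\tfrac{\eta h}\sigma a_i(g_i-g),\qquad\hat Y=X_0+\sum_{i<m}a_i\big(hV_i-\tfrac{h^2}2g\big)+\tfrac h2V_m.$$
Then $V_{i+1}=\eta(V_i-hg)+\sigma\hat\zeta_{i+1}$ if $a_i=1$, and $V_{i+1}=-\eta V_i+\sigma\hat\zeta_{i+1}$ if $a_i=0$. Since $|g_i-g|\lesssim Lmh\sqrt{\mathcal E}$,
$$\mathbb E|\hat\zeta-\zeta|^2\lesssim\frac{L^2h^3m^3\bar d}\gamma\lesssim\bar d^{1/3},\qquad|\hat Y-Y_m|\lesssim h\bar d^{-1/3}\sqrt{\mathcal E}.$$
In particular, replacing $Y_m$ by $\hat Y$ in $\mathbb E|\psi(Y_m,V_m)|$ costs $O(Lh^2\bar d^{2/3})$.

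Given $(Z_0,\omega)$, the map $\zeta\mapsto\hat\zeta$ is triangular and preserves volume. Also, $\hat\zeta_{i+1}-\zeta_{i+1}$ is determined before $\zeta_{i+1}$ is drawn. Hence
$$\mathcal D(\hat\zeta|Z_0,\omega)=\mathcal D(\zeta|Z_0,\omega)+\tfrac12\mathbb E|\hat\zeta-\zeta|^2\lesssim\bar d^{1/3}.\tag{13}$$

*Step 2: a noise mode that moves only the position.* Let $t_i$ be the distance from $i$ to the set $\{0,m\}\cup\{l:a_l=0\}$. Let $u_i$ be the positive multiple of $t_i$ for which the numbers $c_i=(u_i-\eta u_{i-1})/\sigma$ satisfy $\sum_{i=1}^mc_i^2=1$. Put $s=h\sum_iu_i$, with $s=0$ if $t\equiv0$, and put $\phi=\min(1,h/s)$.

We have $u_i\le\sigma\sqrt m$, so $s\lesssim h\bar d^{1/3}$. If $r+2\le m/8$, at least $m/2$ indices satisfy $t_i\ge m/(8(r+2))$. Since also $|t_i-\eta t_{i-1}|\le3$, this gives $s\gtrsim h\sigma m^{3/2}/(r+2)$. If $r+2>m/8$, then $r+2\gtrsim\bar d^{1/3}$. In both cases,
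$$\phi\lesssim(r+2)\,\bar d^{-1/3}.\tag{14}$$
On $\{s<2h\}$ we simply use $|\psi|\lesssim Lh^2\mathcal E\phi$. In Steps 2 and 3 from here on, all averages over $\omega$ are restricted to $\{s\ge2h\}$.

Let $\xi=\sum_ic_i\hat\zeta_i$ and $\hat\zeta_i^\perp=\hat\zeta_i-c_i\xi$. Recall that $u_i=0$ at rejected steps and at both ends. By induction, $V_i-u_i\xi$ is a function of $(Z_0,\omega,\hat\zeta^\perp)$. So are $V_m$ and $\hat Y-s\xi$.

Take an independent standard Gaussian $G'$, and set
$$\xi_1=\frac{\xi+G'}{\sqrt2},\qquad A=\hat Y-\frac s{\sqrt2}\xi_1=(\hat Y-s\xi)+\frac s2(\xi-G').$$
By rotation invariance, the chain rule and (13),
$$\mathcal D(\xi_1|A,V_m,\omega)\le\mathcal D(\xi|Z_0,\omega,\hat\zeta^\perp)\lesssim\bar d^{1/3}.\tag{15}$$

*Step 3: the same mode in reversed time.* We now bound $\mathcal D(V_m|A,\omega)$. Let $\bar\zeta_i=\sigma V'_{i-1}-\eta\zeta_i$. The map $(V_{i-1}',\zeta_i)\mapsto(V_i,\bar\zeta_i)$ is orthogonal, so $\mathcal D(\bar\zeta_i|Z_i)=\Delta_i$. By the Markov property and the chain rule,
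$$\mathcal D(\bar\zeta|Z_m,\omega)\le\sum_{i=1}^m\Delta_i+\mathsf S(\omega).$$

Put $\bar c_i=(u_{i-1}-\eta u_i)/\sigma$ and $\bar\xi=\sum_i\bar c_i\bar\zeta_i$. Since $u_0=u_m=0$, direct expansion shows that $\sum_i\bar c_i^2=1$ and
$$\sum_ic_i\zeta_i-\bar\xi=\sum_iu_i(V_i-V_i')=h\sum_iu_ig_i.$$
The right side has squared norm $\lesssim s^2L\mathcal E$, whose mean is $\lesssim\bar d^{2/3}$.

By (3), write $\bar\xi=G+\beta$ with $G$ independent of $(Z_m,\omega)$. Then
$$A=X_m-\tfrac s2(G+G'+\mathsf e),\qquad\mathsf e=\xi-G-\tfrac2s(\hat Y-X_m).$$
The vector $\mathsf e$ does not involve $G'$. Since $|\hat Y-X_m|\lesssim h\sqrt{\mathcal E}$, the bounds above give
$$\mathbb E|\mathsf e|^2\lesssim\sum_{i=1}^m\Delta_i+\bar d^{2/3}+\mathbb E[\mathcal E\phi].$$

Let $\rho=(G+G'+\mathsf e)/\sqrt2$. Given everything except $G'$, the law of $G'+\mathsf e$ is $\mathcal N(\mathsf e,I)$. So data processing gives $\mathcal D(\rho|Z_m,\omega)\le\frac12\mathbb E|\mathsf e|^2$. Therefore
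$$\mathcal D(V_m|A,\omega)\le\mathcal D(V_m,\rho\,|X_m,\omega)\le\mathcal D(V_m|X_m)+\mathsf S(\omega)+\tfrac12\mathbb E|\mathsf e|^2.\tag{16}$$

*Step 4: closing the estimate.* Apply Lemma 9 conditionally on $\omega$ to $\hat Y=A+\frac s{\sqrt2}\xi_1$, and average using concavity. Insert (12) and (14)–(16), and use (11). In the original labels, this gives
$$p_j\lesssim Lh^2\Big(k_j+\sum_{i=j-m+1}^j\Delta_i+\bar d^{2/3}\Big)+Lh^2\bar d^{2/3}\sum_{i=j-m}^{j-1}p_i.$$
Sum over $m\le j\le2N$, using (4), and use $p_j\lesssim Lh^2\bar d$ for $j<m$. Since $m\le2/(\gamma h)$,
$$\sum_{j\le2N}p_j\lesssim Lh^2\Big(\frac{\bar d}{\gamma h}+N\bar d^{2/3}\Big)+\vartheta\sum_{j\le2N}p_j.$$
The last term is absorbed when $\vartheta$ is small. Finally, $\bar d/(\gamma h)=\bar d^{2/3}\gamma/(Kh)\le N\bar d^{2/3}$. ∎

### 4.4 Leaving a Cold Start

**Lemma 10.** *Suppose A.R(i) and (6) hold, and let $n_0=\lceil\log_2(4/\varepsilon)\rceil$. Then $\nu\pi^{n_0+1}$ is within $\varepsilon/2$ in total variation of a law bounded by $\frac\varepsilon2e^{\bar d}\mu$.*

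*Proof.* Let $E$ be a large constant multiple of $d+\log\nu(e^{H/8})+\log(1/\varepsilon)$, and let $(x,v)$ be the initial point. Until the first acceptance, the position is $x$ and $V_j$ equals the velocity $\tilde V_j$ of the chain that always rejects. Given $(x,v)$, the vector $\tilde V_j$ is Gaussian. Its mean has norm at most $|v|$, and its covariance lies between $(1-\eta)I$ and $I$.

Outside an event of probability $\varepsilon/4$, we have $H(x,\tilde V_j)\le E$ and $|\zeta_{j+1}|^2\le E$ for all $j<n_0$. On this event, each of these steps is rejected with conditional probability at most $CLh^2E\le1/2$. So with probability at least $1-\varepsilon/2$, there is a first acceptance $J<n_0$ and $H(Z_{J+1})\lesssim E$.

The map from $\tilde V_j$ to the proposed position is injective, with Jacobian determinant at least $(3h/4)^d$. The next refreshment adds Gaussian noise of variance $\sigma^2$ to the velocity. Hence, on $\{J=j\}$, the state $Z_{j+1}$ has Lebesgue density at most $(C/(\gamma h^2))^d$.

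The density of $\mu$ is at least $(\sqrt K/2\pi)^de^{-H}$. So each of these $n_0$ pieces is at most $e^{CE+Cd\mathfrak l}\mu$, and later steps preserve this bound. Add the pieces, assign the missing mass to $\mu$, and use (6). ∎

## 5. Lower Bounds

For $U=\frac\lambda2|x|^2$, a direct computation gives
$$\Delta H=\tfrac{\lambda h^2}8(|v'|^2-|v|^2).\tag{17}$$

### 5.1 Proof of Theorem 3

Put $Q=(\log d)^A$ for a large constant $A$. Let $n=\lfloor d^{2/3}/Q\rfloor$, or $n=\lfloor d^{5/8}/Q\rfloor$ when A.2 is required. By convexity, it suffices to find $U$ and $\nu$ with $\nu(H>L_0d)\le1/8$ and $\|\nu\pi^n-\mu\|_{\rm TV}>1/2$.

**Large steps.** Suppose $h^2d\ge C_1\log d$ for a large constant $C_1$, and take $\nu=\delta_0\otimes\mathcal N(0,I)$. Fix a smooth $\varphi$ that vanishes on $(-\infty,0.6]$, with $0\le\varphi''\le1$, bounded $\varphi'''$ and $\varphi(0.8)>0$.

If $h$ is below a small constant $h_0$, take $U=\frac12|x|^2+h^2d\,\varphi(|x|/(h\sqrt d))$. Let $0.9\le|v|/\sqrt d\le1.1$. For the step from $(0,v)$, the perturbation vanishes near the midpoint, and the endpoint has norm at least $0.8h\sqrt d$. By (17),
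$$\Delta H(0,v)\ge h^2d\,\varphi(0.8)-h^4|v|^2/8\gtrsim h^2d.$$
If $h\ge h_0$, take $U=4|x|^2/h_0^2$. Then (17) gives $\Delta H(0,v)\ge|v|^2$.

Both potentials satisfy A.1 and A.2 with absolute constants. Along the chain that always rejects, every velocity is standard Gaussian. So the probability of leaving $x=0$ within $d$ steps is at most $d(e^{-cd}+d^{-2})$, which settles this case.

**Small steps.** Suppose $h^2d\le C_1\log d$, and put $F=\sqrt d$. We write $\lessapprox$ and $\tilde O$ for bounds up to a power of $\log d$ that does not depend on $A$. Thus $hF\lessapprox1$. Define
$$U=u(x_1)+\tfrac12\sum_{i\ge2}x_i^2,\qquad u(x)=x^2+\varrho\lambda^2\big(1-\cos(x/\lambda)\big),$$
with $\varrho=\min(1,\gamma)/Q$ and $\lambda=QhF/\gamma$. When A.2 is required, take $\lambda=\max(QhF/\gamma,\varrho)$ instead, so that $|u'''|\le1$. In both cases $1\le u''\le3$.

Let $\nu=\mu(\,\cdot\,|F\le x_1\le F+1)\le e^{Cd}\mu$, and suppose for contradiction that $\|\nu\pi^n-\mu\|_{\rm TV}\le1/2$. From now on, $(x_j,v_j)$ denotes the first coordinates of $Z_j$. With probability at least $1/4$, the position $x_j$ moves by order $F$ within $n$ steps, and the energy $u(x_j)+v_j^2/2$ drops by order $d$.

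*Step 1: constraints on the friction.* By (2), a kick changes $v_j$ by $O(hF)$ in $L^2$. Induction gives $\|v_j\|_{L^2}\le1+ChF/(1-\eta)$. Hence
$$F\lesssim\mathbb E|x_n-x_0|\lesssim nh(1+F/\gamma+hF),$$
which forces $\gamma\lesssim nh$.

Let $\mathfrak D=\gamma h\sum_{j<n}\mathbb E(1+v_j^2)$. The Metropolis steps change the energy of the first coordinate by $\tilde O(n)$ in $L^1$. The refreshments contribute a drift of $L^1$ norm $\tilde O(\mathfrak D)$ and a martingale of variance $\tilde O(\mathfrak D)$. Therefore $d\lessapprox\mathfrak D$. Since $\mathfrak D\lesssim\gamma hnd$, we have shown
$$d\lessapprox\mathfrak D,\qquad\max(\gamma,1/\gamma)\lessapprox nh.\tag{18}$$
In particular, $\gamma h\le1$ and $h\le\gamma/Q$, and all parameters lie between fixed powers of $d$. By (2), the events $\{H(Z_j)>Cd\}$ then contribute only exponentially small terms below. So we work on $\{H\le Cd\}$.

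*Step 2: rejections cancel the work of the force.* Let $B=12\pi\lambda/(\varrho h^2)$. Let $P_\pm$ be periodic functions with $P_\pm'(t)=1-\pi(\mp\sin t)^+$; they exist because this derivative has mean zero. With $\pm$ denoting the sign of $v$, define
$$\mathcal V=\tfrac15|v|^5+\mathcal C,\qquad\mathcal C=u'(x)\big(-Bv+\lambda|v|^3P_\pm(x/\lambda)\big).$$
Write $\mathsf v=1+|v|$. Since $\lambda\mathsf v^2\lessapprox B$, we have $|\mathcal C|\lessapprox BF\mathsf v$ and $|\partial_v\mathcal C|\lessapprox BF$. Put
$$\mathcal W=\pi h\,u'(x)\,v|v|^3\big(\mp\sin(x/\lambda)\big)^+,\qquad\mathcal R=\big(h^2+h^2F/\lambda+\varrho h\big)\mathsf v^5+h^2F^2\mathsf v^3+BhF^2.$$

An accepted step changes $x$ by $hv+O(h^2F)$, and $v$ by $-hu'(x)+O(h^2|v|)$. By Taylor's formula it changes $\frac15|v|^5$ by $-hu'v|v|^3+\tilde O(\mathcal R)$, and it changes $\mathcal C$ by $hu'v|v|^3P_\pm'+\tilde O(\mathcal R)$. The total change is $-\mathcal W+\tilde O(\mathcal R)$.

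A rejected step changes $\mathcal V$ by $2Bu'v+O(\lambda F\mathsf v^3)$.

It remains to compute the rejection probability $p$. The quadratic part of $U$ does not contribute to $\psi$. So (10) gives $\Delta H=\psi+O(h^3F^2)$, where
$$\psi=\tfrac1{24}h^3v^3u'''(x)+O(\varrho h^4\mathsf v^4/\lambda^2),\qquad|\psi|\lesssim\varrho\min(h^2\mathsf v^2,\,h^3\mathsf v^3/\lambda).$$
We have $p=\psi^++O(\psi^2+h^3F^2)$ and $p\lesssim|\psi|+h^3F^2$. Using $h^2F\mathsf v\lessapprox1$, these bounds give
$$2Bu'v\,p=\mathcal W+\tilde O(\mathcal R),\qquad p\,(\lambda F\mathsf v^3+|\mathcal W|)\lessapprox\mathcal R.$$
Thus the terms $\mathcal W$ cancel, and the mean change of $\mathcal V$ in a Metropolis step is $\tilde O(\mathcal R)$.

*Step 3: the dissipation is too small.* The coefficient of $\mathsf v^5$ in $\mathcal R$ is at most $3\gamma h/Q$. The following refreshment changes $\mathcal V$ on average by at most $-c\gamma h|v|^5+\tilde O(\gamma h(1+BF\mathsf v))$.

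Take $A$ large, sum over $j<n$, and absorb the lower powers of $\mathsf v$ by Young's inequality. For the boundary terms, use $\mathbb E\mathcal V(Z_0)\lessapprox1+BF$, $-\mathcal V\lessapprox1+(BF)^{5/4}$ and $1\lessapprox\gamma hn$. This gives
$$\frac1n\sum_{j<n}\mathbb E|v_j|^5\lessapprox1+(hF^2/\gamma)^{5/2}+BF^2/\gamma+(BF)^{5/4}.$$
By Jensen's inequality,
$$\mathfrak D\lessapprox\gamma hn+nh^2F^2+\gamma hn\big((BF^2/\gamma)^{2/5}+(BF)^{1/2}\big).$$
By (18), the first two terms are $\tilde O(d^{2/3})$. For the last term we use (18) and $h\lessapprox d^{-1/2}$.

- If $\lambda=QhF/\gamma$, then $B\asymp Q^2F/(h\gamma\min(1,\gamma))$. The term is $\lessapprox Q^{4/5}n^{6/5}d^{1/5}+Qn^{3/2}$.
- If $\lambda=\varrho$, then $B\asymp h^{-2}$ and $n\le d^{5/8}/Q$. The term is $\lessapprox n^{8/5}+n^2d^{-1/4}$.

In either case $\mathfrak D\lessapprox d/Q^{2/5}$. For large $A$ this contradicts (18). ∎

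### 5.2 Proof of Theorem 4

Consider $U=\frac K2x_1^2+\sum_{i\ge2}u(x_i)$. Let $\phi$ be $\sqrt Kx_1$ clipped to $[-1,1]$, and put $\Delta\phi=\phi\circ\theta_h-\phi$. This is a function of $(x_1,v_1)$, and $\mu(\Delta\phi^2)\lesssim b^2:=\min(1,Kh^2)$.

Let $f_j\le2$ be the density of $Z_j$ with respect to $\mu$, and let $n=\tau_{\rm mix}(1/4,\nu)$. Since $\nu(\phi)>0.6$ and $\mu(\phi)=0$,
$$\frac1{10}\le\sum_{j<n}\big|\mu(\alpha f_j\Delta\phi)\big|.$$
In particular $n\gtrsim1/b$, so we may assume $Kh^2\ge(\kappa d)^{-2}$.

The involution $\mathcal I=\mathcal S\circ\theta_h$ preserves $\alpha\mu$ and reverses the signs of $\Delta\phi$ and $\Delta H$. With $\delta_j=f_j-f_j\circ\mathcal I$, this gives
$$|\mu(\alpha f_j\Delta\phi)|\le\mu\big(\alpha|\delta_j\Delta\phi|;\,\Delta H\ge0\big).$$
The Metropolis step lowers $\mu(f_j^2)$ by $\mu(\alpha(1-\alpha)\delta_j^2)$, and refreshments do not raise it. Hence $\sum_j\mu(\alpha(1-\alpha)\delta_j^2)\le2$. By Cauchy–Schwarz, for every $t>0$,
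$$1\lesssim n\,\mu\big(|\Delta\phi|;\,0\le\Delta H\le t\big)+\Big(n\,\mu\Big(\frac{\Delta\phi^2}{e^{\Delta H}-1};\,\Delta H>t\Big)\Big)^{1/2}.$$

Suppose that for some $a\ge(\kappa d)^{-3}$ and $t=\min(1,a)(\kappa d)^{-2}$, the following holds: given $(x_1,v_1)$, the variable $\Delta H$ falls in each interval of length $t$ with $\mu$-probability $O(t/a)$. Then the last display gives $1\lesssim nt/a+b\sqrt{n\log(2/t)/a}$. So
$$n\gtrsim\min\Big((\kappa d)^2,\ \frac a{b^2\log(\kappa d)}\Big).\tag{19}$$

(a) By (17), the coordinates $i\ge2$ contribute $-\frac14L^2h^3\,y\cdot w$ to $\Delta H$, where $w=(v+v')/2$. Under $\mu$ we have $y\sim\mathcal N(0,(1+Lh^2/4)I/L)$. Given $y$, the vector $w$ is Gaussian with covariance $(1+Lh^2/4)^{-1}I$. So this contribution has density $O(1/a)$ with $a=(Lh^2)^{3/2}\sqrt d$.

If $Kh^2\ge1$, the claim follows from (19). Otherwise $a/b^2=\kappa\sqrt{Lh^2d}$, and we multiply (19) by the bound $n\gtrsim1/(\sqrt Kh)$.

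(b) By (19), it suffices to achieve $a=Lh^2\sqrt d$. If $Lh^2$ exceeds a small constant, the Gaussian in (a) does this. Otherwise take
$$u(x)=\tfrac{3L}8x^2+\tfrac{Lh^2}4\big(1-\cos(x/h)\big),$$
so that $L/2\le u''\le L$.

Consider one coordinate, with $|x|\le L^{-1/2}$ and $2\le v\le3$. By (10),
$$\frac{\Delta H}{Lh^2}=\tfrac14\big(2\sin\tfrac v2-v\big)\sin\big(\tfrac xh+\tfrac v2\big)+O(\sqrt Lh).$$
As a function of $x$, the left side is $O(1/h)$-Lipschitz and covers a fixed interval $[-c,c]$ on each period of the sine. The density of $x$ is $\gtrsim\sqrt L$ on this range. So the law of $\Delta H/(Lh^2)$ in one coordinate dominates a constant multiple of the uniform law on $[-c,c]$.

Consequently, apart from a mass $e^{-cd}\le(\kappa d)^{-3}$, the sum over $i\ge2$ contains of order $d$ independent uniform summands. That part has density $O(1/(Lh^2\sqrt d))$, which gives the required $a$. ∎
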